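# Sharp Thermalization Thresholds for a Strongly Disordered Chain Coupled to a Finite One-Dimensional Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** How strong must the disorder in a short spin chain B be to keep a long chain A from ever thermalizing it? Pal, Sriram and Gupta estimated a threshold proportional to the length $L_A$ of A. We prove that the threshold is $O(L_A/\ln L_A)$, for all initial states and all times, with no assumption on the eigenstates or level statistics of A. The controlling scale is $h_*=\Delta\ln D/(2\ln\ln D)$, where $\Delta$ bounds the bandwidth per site of A and $D$ is the dimension of the symmetry sector. For most fields above $h_*$ a spin stays frozen in typical initial states, and for most fields above $3h_*$ it stays frozen in every initial state. Explicit nearest-neighbour baths flip a spin at fields arbitrarily close in ratio to $h_*$, so the first threshold is optimal in this class, including its constant. When A starts fully polarized, the threshold is bounded independently of $L_A$.

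## I. Introduction

An isolated quantum system thermalizes when its parts act as baths for one another. Strong disorder obstructs this, because flipping a spin then costs more energy than its neighbours can absorb. In the avalanche scenario, a weakly disordered region overcomes the obstruction through its exponentially small level spacing [1,2]. It is therefore important to know how large a field a bath of given length can relax.

Pal, Sriram and Gupta [3] studied this question for a weakly disordered Heisenberg chain A joined to a short chain B of disorder strength $W_B$. They found thermalization at small $W_B$, strong sample-to-sample fluctuations at intermediate $W_B$, and inhibited transport beyond a threshold $W_B^{\rm thr}$ that grew with $L_A$. They explained the growth by requiring the field to exceed the whole bandwidth of A. For a single spin in B this gives a threshold of about $(1/2+1/\pi)JL_A$.

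Two other works are close to ours. Sels and Polkovnikov [4] compared the golden-rule rate of an impurity with the level spacing of a chain of entropy $S$. They predicted a crossover at a field of about $S/(\tau\ln S)$, with $\tau$ fitted numerically. Crowley and Chandran [5] used a two-level resonance model for a spin coupled with strength $\varepsilon$ to a chaotic bath of dimension $D$. They found that typical states hybridize at $\varepsilon\sim D^{-1/2}$ and that the first resonances appear at $\varepsilon\sim D^{-3/2}$. Neither argument is a proof.

On the rigorous side, bounds on high-frequency response [6,7] and prethermalization theorems [8] show that relaxation is slow, but do not exclude it at infinite time. De Roeck and Hannani [9] proved localization in the quantum sun model, where the couplings are exponentially small by assumption, in a range well short of the predicted threshold.

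In this work we prove the localized side of the Sels–Polkovnikov prediction, with the explicit constant $\tau=2/\Delta$. The result holds at couplings of order one, at infinite time, and for any fixed length of B. We show that no better constant is valid for all nearest-neighbour baths. We also show that, for a fully polarized A, the growth reported in Ref. [3] must stop.

Section II defines the model, Section III states the results, and Section IV derives them. Section V lists what remains open. Two longer proofs are in the appendices.

## II. Model and probes of thermalization

We set $J=1$. The model of Ref. [3] is the open spin-1/2 chain

$$H=\sum_i \vec S_i\cdot\vec S_{i+1}+\sum_{i\in A}h_i^AS_i^z+\sum_{j\in B}h_jS_j^z. \tag{1}$$

The $h_j$ are independent and uniform on $[-W_B,W_B]$, and $\mathbb E$ denotes the disorder average. Our bounds hold for every choice of fields $|h_i^A|\le W_A$, so these may also be averaged over.

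We treat the larger class

$$H=H_B+Y+H_A,\qquad H_B=\sum_{j\in B}h_jS_j^z,\qquad H_A=\sum_{i=1}^{L_A}u_i+\sum_{i=1}^{L_A-1}k_{i,i+1}. \tag{2}$$

The sites of A are numbered from the contact and may have any finite dimension. The operator $Y$ acts on B and on site 1. Let $H_A^{(r)}$ contain the terms supported on the first $r$ sites of A. We assume only that, for all $i$ and $r$,

$$\|Y\|\le y,\qquad \|k_{i,i+1}\|\le1,\qquad \max\operatorname{spec}H_A^{(r)}-\min\operatorname{spec}H_A^{(r)}\le\Delta r. \tag{3}$$

Model (1) satisfies this with $y=L_B$ and

$$\Delta=\ln2+W_A.$$

To see this, recall that the infinite Heisenberg chain has ground-state energy $1/4-\ln2$ per site [10]. Tile it with rotation-invariant mixtures of ground states of the open $r$-site chain. The bonds between tiles have zero mean, so the open chain has energy at least $r(1/4-\ln2)$. Its energy is at most $r/4$, and the fields add at most $rW_A$ to the width.

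A *sector* is a subspace invariant under each of $S_j^z$ ($j\in B$), $Y$, $u_i$ and $k_{i,i+1}$. Examples are the whole space and, for model (1), each eigenspace of the total magnetization.

Fix a sector of dimension $D$ and a spin $j\in B$. Within the sector, let $P$ project onto one orientation of this spin, let $Q=1-P$, and suppose $d=\operatorname{tr}P\ge1$. We use two flip probabilities:

$$f_j=\lim_{T\to\infty}\frac1T\int_0^T\frac{\operatorname{tr}\,[Qe^{-iHt}Pe^{iHt}]}{d}\,dt,\qquad F_j=\sup_{t\in\mathbb R}\|Qe^{-iHt}P\|^2 .$$

The first is averaged over time and over initial states. The second is the worst case over both.

Reference [3] uses the long-time average $\widetilde m_B$ of $m_B(t)=L_B^{-1}\sum_j\langle S_j^z(t)\rangle$, and its fourth central moment $\mu_4$ over the disorder. There $W_B^{\rm thr}$ is the disorder strength beyond which $\mu_4$ stays below a fixed cutoff $\mu_c$.

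Since $\|e^{iHt}Pe^{-iHt}-P\|^2\le F_j$ and $|\widetilde m_B|\le1/2$, every disorder-independent initial state in the sector satisfies

$$\mu_4\le\mathbb E\sup_t|m_B(t)-m_B(0)|^2\le\frac1{L_B}\sum_{j\in B}\mathbb E F_j. \tag{4}$$

Finally, the smallest Zeeman cost of a rearrangement of B that flips spin $j$ is

$$g_j=\min\Big\{\Big|\sum_{i\in B}\nu_ih_i\Big|:\ \nu_i\in\{0,\pm1\},\ \nu_j=1\Big\}.$$

For $L_B=1$ this is the magnitude of the field.

## III. Results

**Theorem 1 (freezing).** For every $\kappa\in(0,1)$ there are constants $C$ and $g_0$, depending only on $\kappa,\Delta,y$, with the following property. Fix all fields except $h_j$, and let $I$ be a unit interval of values of $h_j$ on which $g_j\ge g\ge g_0$. Then, in every sector,

$$\int_I f_j\,dh_j\le\frac C{g^2}+C\sqrt D\;e^{-(1-\kappa)\,g\ln g/\Delta}, \tag{5}$$

$$\int_I F_j\,dh_j\le\frac C{g^2}+C\,d\sqrt D\;e^{-(1-\kappa)\,g\ln g/\Delta}. \tag{6}$$

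Define

$$h_*=\frac{\Delta\,\ln D}{2\ln\ln D}.$$

As $D\to\infty$, the integral in (5) vanishes whenever $g/h_*$ stays above a constant larger than 1. Because $d\le D$, the integral in (6) vanishes whenever $g/h_*$ stays above a constant larger than 3.

For model (1) at fixed $L_B$, with a fraction $x\in(0,1)$ of down spins,

$$h_*\sim\frac{(\ln2+W_A)\,s(x)}2\,\frac{L_A}{\ln L_A},\qquad s(x)=-x\ln x-(1-x)\ln(1-x).$$

At $W_A=0.1$ the prefactor is below $0.28$.

**Corollary (random fields).** Fix $L_B,\Delta,y$. As $D\to\infty$, uniformly in $W_B$ and in the bath,

$$\mathbb E f_j\le(1+o(1))\,3^{L_B-1}\frac{h_*}{W_B},\qquad \mathbb E F_j\le(1+o(1))\,3^{L_B}\frac{h_*}{W_B}.$$

By (4), model (1) therefore has $W_B^{\rm thr}=O(L_A/\ln L_A)$ for every initial state.

**Theorem 2 (optimality).** For every $\kappa\in(0,1)$ there is a family of Hamiltonians (2), one for each $L_A$, with $L_B=1$, $\Delta=y=1$ and a site dimension depending only on $\kappa$, such that the following holds. Compute $h_*$ from the dimension of the whole Hilbert space. For every field $h\in[1,(1-\kappa)h_*]$ there is a sector with $d=1$ in which

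$$f\ge1-h^{-2}-o(1)\qquad(L_A\to\infty),$$

uniformly in $h$. The initial state is a product state. The same sector works throughout an interval of fields whose length is independent of $L_A$.

Thus the coefficient $1/\Delta$ in the exponent of (5) cannot be increased. The order $h_*/W_B$ of $\mathbb EF_j$ in the Corollary is also attained.

**Theorem 3 (polarized bath).** In model (1), in the sector with $N$ down spins,

$$\mathbb E F_j\le\frac{3^{L_B-1}\,[\,2N(1+W_A)+C\,]}{W_B}, \tag{7}$$

where $C$ is an absolute constant.

Suppose further that A starts with all spins up, and B starts in an $S^z$ configuration whose contact spin is down. Then

$$\frac{c_1}{W_B}\le\mu_4\le\frac{c_2}{W_B}\qquad\text{for all }W_B\ge W_0\text{ and all }L_A, \tag{8}$$

where $c_1,c_2,W_0>0$ depend only on $L_B$ and $W_A$.

A fully polarized A with $m_B(0)=0$, the protocol of Ref. [3], has $N=L_B/2$. By (4) and (7), its threshold is bounded in $L_A$. The linear estimate fails here because this sector occupies only a bounded part of the many-body band.

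These statements concern large $L_A$. They do not conflict with the growth observed for $L_A\le14$.

## IV. When transport stops: a nonperturbative approach

We use a quantitative form of quasi-adiabatic continuation [11].

**Lemma 1.** Let $H(\theta)$ be an analytic family of Hermitian matrices. Suppose its spectrum lies in two closed sets that move continuously and stay at distance at least $\Gamma$. Let $R$ be the spectral projector of one set, and put $Z=\partial_\theta H$.

For an integer $m\ge2$, put $a=\Gamma/(2m)$ and let $\varphi(t)$ be the probability density proportional to $[\sin(at)/(at)]^{2m}$. Then

$$\partial_\theta R=i[\mathcal D,R],\qquad \mathcal D=\int dt\,\varphi(t)\int_0^t e^{iuH}Ze^{-iuH}\,du, \tag{9}$$

and $\int\varphi(t)|t|^k\,dt\le C\sqrt m\,a^{-k}$ for $0\le k\le2m-2$. In particular, $m=2$ gives $\|\partial_\theta R\|\le C\|Z\|/\Gamma$.

*Proof.* The Fourier transform of $\varphi$ vanishes for $|\omega|\ge\Gamma$. Between eigenstates $\alpha,\beta$ from different sets we therefore have $\mathcal D_{\alpha\beta}=iZ_{\alpha\beta}/(E_\alpha-E_\beta)$. Equation (9) is then the usual formula for the derivative of a spectral projector.

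The moment bound follows from $\int|x|^k(\sin x/x)^{2m}dx\le4$ and $\int(\sin x/x)^{2m}dx\ge c/\sqrt m$. ∎

### A. Simplest case: a polarized chain A

We prove Theorem 3, starting with the upper bound.

With $N$ down spins, the exchange term is a constant minus one half of a graph Laplacian of degree at most $2N$. Hence the spectrum of $G=H-H_B$ lies in an interval of length $b=2N(1+W_A)$.

Let $Z=PHQ+QHP$. It consists of at most two flip-flop terms, so $\|Z\|\le1$. For $\theta\in[0,1]$, the operator $G-(1-\theta)Z$ is a convex combination of $G$ and $(P-Q)G(P-Q)$. Its spectrum therefore lies in the same interval.

If $g_j>b$, the spectrum of $H-(1-\theta)Z$ thus lies in two sets, one for each orientation of spin $j$, at distance at least $g_j-b$. At $\theta=0$ the corresponding projector is $P$. Lemma 1 gives a projector $R$ that commutes with $H$ and satisfies $\|R-P\|\le C/(g_j-b)$. Consequently

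$$F_j\le4\|R-P\|^2\le\frac{C}{(g_j-b)^2}. \tag{10}$$

With the other fields fixed, $g_j$ is the distance from $h_j$ to a set of at most $3^{L_B-1}$ points. Therefore

$$\operatorname{Prob}(g_j\le x)\le3^{L_B-1}x/W_B. \tag{11}$$

Combining (10), (11) and $F_j\le1$ gives (7). With (4), this proves the upper bound in (8).

For the lower bound, let $\psi_0$ be the initial configuration and $E_0=\langle\psi_0|H|\psi_0\rangle$. Obtain $\psi_1$ by moving the contact down spin to site 1 of A. Suppose the field on the contact spin lies in $[-1,1]$. Then $\|(H-E_0)\psi_0\|$ and $\|(H-E_0)\psi_1\|$ are bounded in terms of $L_B$ and $W_A$.

Let $\phi$ be the projection of $\psi_0$ onto an eigenspace of energy $E$. If $\|\phi\|^2\ge1/2$, then $|E-E_0|\le C$, and

$$\tfrac12=|\langle\psi_1|(H-E)(\psi_0-\phi)\rangle|\le C\|\psi_0-\phi\|.$$

So no eigenspace carries more than a fraction $1-c$ of $\psi_0$. The time-averaged probability of not being in $\psi_0$ is therefore at least $c$.

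Now also require $g_j$ to exceed a large constant for every other spin of B. By (10), their flip probabilities then sum to at most $c/2$. By (11), all the requirements hold together with probability at least $1/(2W_B)$ when $W_B$ is large.

A configuration that differs from $\psi_0$ but leaves those other spins unchanged has one down spin in A. No configuration in the sector has a smaller $m_B$ than $\psi_0$. On this event, therefore,

$$\widetilde m_B-m_B(0)\ge c/(2L_B).$$

By (4) and (7), $\mathbb E\widetilde m_B-m_B(0)=O(W_B^{-1/2})$. The lower bound in (8) follows. ∎

### B. For general magnetization

At finite density the two spin orientations have overlapping spectra, so there is no gap to use. We first construct an almost conserved spin by cutting the bath short. We then show that, for most fields, its small leakage never accumulates.

#### 1. The dressed spin

Along the interval $I$ of Theorem 1, the Hamiltonian is $H(s)=H(0)+sP$ up to a constant, with $s\in[0,1]$.

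**Lemma 2.** For $g\ge g_0(\kappa,\Delta,y)$ there is an analytic family of projectors $R(s)$ that preserves every sector and satisfies

$$\|R-P\|\le\eta,\qquad\|\partial_sR\|\le1,\qquad \|[H,R]\|+\|\partial_s[H,R]\|\le\varepsilon, \tag{12}$$

where $\eta=C/g$ and $\varepsilon=e^{-(1-\kappa)g\ln g/\Delta}$.

*Proof.* Let $n=\lfloor(1-\kappa/2)g/\Delta\rfloor$ and

$$H_\theta(s)=H_B(s)+\theta Y+H_A^{(n)},\qquad0\le\theta\le1.$$

If $L_A\le n$, use all of $H_A$. By (3), the spectrum lies in two sets, one for each orientation of spin $j$. For large $g$ their distance is at least

$$g-\Delta n-2y\ge\Gamma:=\kappa g/4.$$

Let $R_\theta(s)$ be the spectral projector that equals $P$ at $\theta=0$, and put $R=R_1$. As a function of $H_1(s)$, it preserves sectors. Lemma 1 gives the first two bounds in (12).

If $L_A\le n$, then $[H,R]=0$. Otherwise $[H,R]=[O,R]$ with $O=k_{n,n+1}$, and we bound this by a Lieb–Robinson argument [12].

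Let $Z$ be $Y$ or $P$, and let $Z(u)$ be its evolution under $H_\theta$. Let $c_r(u)$ be the supremum of $\|[Z(\pm u),O']\|$ over operators $O'$ of norm at most 1 supported on sites $\ge r$ of A. Then $c_1\le2\|Z\|$. For $2\le r\le n$, Duhamel's formula relative to the dynamics with the bond $(r-1,r)$ removed gives $c_r(u)\le2\int_0^{|u|}c_{r-1}$. Hence

$$\|[Z(u),O]\|\le2\|Z\|\frac{(2|u|)^{n-1}}{(n-1)!}.$$

Taking $m=n$ in Lemma 1, we obtain

$$\|[\mathcal D,O]\|\le C\sqrt n\,\frac{(4n/\Gamma)^n}{n!}\le C\Big(\frac{4e}\Gamma\Big)^n,\qquad\|\mathcal D\|\le C\sqrt g .$$

Apply this first to the parameter $\theta$. If $\partial_\theta U=i\mathcal DU$ and $U_0=1$, then $R=U_1PU_1^\dagger$. Since $[O,P]=0$,

$$\|[O,R]\|\le2\|U_1^\dagger OU_1-O\|\le C(4e/\Gamma)^n.$$

For the parameter $s$, the Jacobi identity gives

$$\partial_s[O,R]=i[[O,\mathcal D],R]+i[\mathcal D,[O,R]].$$

The last expression in (12) is therefore at most

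$$C\sqrt g\,(4e/\Gamma)^n=e^{-(1-\kappa/2)g\ln g/\Delta+O(g)},$$

which is below $\varepsilon$ for large $g$. ∎

#### 2. From slow decay to no decay

Lemma 2 directly controls only times up to $1/\varepsilon$. The next statement removes that restriction. It is a rigorous form of the criterion that the golden-rule rate $\varepsilon^2$ be smaller than the level spacing $1/D$.

**Proposition.** For every $\kappa\in(0,1/2)$ there are $C,\eta_0>0$ with the following property. Let $H(s)=H(0)+sP$ be Hermitian on $\mathbb C^D$, where $P$ is a projector of rank $d$. Suppose an analytic family of projectors $R(s)$ satisfies (12) on $[0,1]$ with $0<\eta,\varepsilon\le\eta_0$. Then

$$\int_0^1 f\,ds\le C\eta^2+C\sqrt D\,\varepsilon^{1-\kappa},\qquad \int_0^1F\,ds\le C\eta^2+C\,d\sqrt D\,\varepsilon^{1-2\kappa}.$$

The proof is in Appendix A. It allows arbitrary degeneracies in the bath. Inserting Lemma 2 and renaming $\kappa$ proves Theorem 1.

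#### 3. The disorder average

To prove the Corollary, fix $\kappa'>0$ and put $g=(1+\kappa')h_*$. Choose $\kappa$ so that $(1-\kappa)(1+\kappa')>1$. Fix all fields except $h_j$, and cover the $h_j$ axis by unit intervals.

The intervals on which $\min g_j<g$ have total length at most $3^{L_B-1}(2g+2)$. On these we use $f_j\le1$.

For each integer $k\ge0$, at most $2\cdot3^{L_B-1}$ intervals have $\min g_j\in[g+k,g+k+1)$. The sum of (5) over all these intervals is $o(1)$.

Dividing by $2W_B$ gives

$$\mathbb Ef_j\le3^{L_B-1}\,\frac{g+1+o(1)}{W_B}.$$

Since $\kappa'$ is arbitrary, the first bound follows. The second follows in the same way from (6), with $g=3(1+\kappa')h_*$. ∎

### C. A bath that attains the threshold

The bath of Theorem 2 has two parts. Its first $n\approx h/\Delta$ sites absorb the Zeeman energy one site at a time. The amplitude for this process is $e^{-n\ln h}$ to leading order in the exponent.

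The remaining sites run a reversible counter. It acts as a tight-binding lead whose length is close to the Hilbert-space dimension $D$ on a logarithmic scale. The spin decays into this lead when $De^{-2n\ln h}\gg1$, which is the condition $h<h_*$. Appendix B gives the construction and the proof.

## V. Outlook

A one-dimensional bath can generically relax only fields of order at most $L_A/\ln L_A$, and some baths reach this limit. A polarized Heisenberg bath, coupled to a fixed chain B, has a bounded threshold. Three questions remain.

- Theorem 2 uses a designed bath and special initial states. We have not proved that the weakly disordered Heisenberg chain relaxes a spin at fields of order $L_A/\ln L_A$, as Ref. [4] predicts. Its own constant may be smaller than ours.
- The factor 3 in the threshold for all initial states agrees with the resonance count of Ref. [5]. We have not shown that it is attained.
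- The Corollary keeps $L_B$ fixed. The limit with $L_B$ proportional to $L_A$ contains the stability problem of many-body localization and is not settled here.

## Appendix A: Proof of the Proposition

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and a prime for $\partial_s$. We may assume $d<D$. Two standard facts are used.

- **Rellich's theorem** [13]. An analytic Hermitian family has an analytic orthonormal eigenbasis. For almost every $s$, the slopes of its ordered eigenvalues are therefore the diagonal elements of its derivative in an eigenbasis.
- **Lidskii's inequality** [14]. The ordered eigenvalues of Hermitian matrices satisfy $\sum_a|E_a(X+X')-E_a(X)|\le\|X'\|_1$.

### 1. Block form

Let $U'=[R',R]U$ with $U(0)=1$. Then $U^\dagger RU=R(0)$ [13]. Decompose with respect to this fixed projector of rank $d$:

$$U^\dagger HU=H_0+V,\qquad H_0=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad V=\begin{pmatrix}0&v\\v^\dagger&0\end{pmatrix}.$$

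Here $v=-U^\dagger R[H,R]U$, so $\|v\|\le\varepsilon$ and $\|v'\|\le C\varepsilon$.

The derivative of $U^\dagger HU$ is $U^\dagger PU+[H_0+V,\Theta]$, where $\Theta=U^\dagger[R',R]U$ is block off-diagonal. The block-diagonal part of $P-R$ with respect to $R$ is $(1-2R)(P-R)^2$. Therefore

$$H_0'=R(0)+\mathcal E,\qquad\mathcal E=U^\dagger(1-2R)(P-R)^2U+[V,\Theta].$$

The operator $\mathcal E$ has rank at most $6d$, so

$$\|\mathcal E\|\le\zeta:=\eta^2+4\varepsilon,\qquad\|\mathcal E\|_1\le6d\zeta. \tag{A1}$$

Fix an integer $M$ with $M^\kappa\ge25$, and put $\delta_k=M^{-k}$. Take $\eta_0$ small enough that $2\zeta\le1/M$.

### 2. The weight of resonant couplings

On $d\times(D-d)$ matrices with the Hilbert–Schmidt product, define the Hermitian operator $\mathcal L(s)X=H_+X-XH_-$. By (A1), $\|\mathcal L'-1\|\le1/M$. Let $\Pi_k(s)$ be its spectral projector for $[-\delta_k,\delta_k]$. We claim the spectral-averaging bound

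$$\int_0^1\Pi_k(s)\,ds\le6\,\delta_k^{1-\kappa}. \tag{A2}$$

Related bounds for nonlinear families appear in Ref. [15]. We give a direct proof.

If $X_1,X_2$ are Hermitian and $\|X_1-X_2\|\le\delta$, then $X_2^2+\delta^2\le3(X_1^2+\delta^2)$. Hence

$$(X_1^2+\delta^2)^{-1}\le3(X_2^2+\delta^2)^{-1}. \tag{A3}$$

For an interval $I$ with centre $c$ and length $\ell$, put $\Phi(I)=\ell^2(\mathcal L(c)^2+\ell^2)^{-1}$. Divide $I$ into $M$ intervals $I_i$ with centres $c_i$ and length $\delta=\ell/M$. The operator $\mathcal L(c_i)$ differs from $\mathcal L(c)+c_i-c$ by at most $\delta$.

For real $x$,

$$\sum_i\frac{\delta^2}{(x+c_i-c)^2+\delta^2}\le2(1+\pi)\frac{\ell^2}{x^2+\ell^2},$$

because the sum is always at most $1+\pi$, and is at most $4\ell^2/x^2$ when $|x|>\ell$. With (A3), this gives $\sum_i\Phi(I_i)\le25\,\Phi(I)$.

Start from $[0,1]$ and subdivide $k$ times. The resulting intervals satisfy $\sum_I\Phi(I)\le25^k\le\delta_k^{-\kappa}$. On each of them, (A3) gives $\Pi_k(s)\le6\Phi(I)$. This proves (A2).

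Set $V_0=V$. For $k\ge1$, let $V_k$ be $V$ with $v$ replaced by $\Pi_kv$, and put $w_k=\|V_k\|_2^2$. Write $v(s)=v(0)+\int_0^sv'(u)\,du$, and apply (A2) to each fixed vector $v(0)$ and $v'(u)$. These have Hilbert–Schmidt norm at most $C\sqrt d\,\varepsilon$, so Minkowski's inequality yields

$$\int_0^1w_k\,ds\le C\,d\,\varepsilon^2\delta_k^{1-\kappa}\qquad(k\ge0). \tag{A4}$$

### 3. Removing the couplings scale by scale

Fix $s$. The operator $V_k-V_{k+1}$ connects only levels of $H_0$ that are more than $\delta_{k+1}$ apart. So there is an anti-Hermitian $X_k$ with

$$[X_k,H_0]=-(V_k-V_{k+1}),\qquad\|X_k\|_2\le\sqrt{w_k}/\delta_{k+1}.$$

Then $e^{X_k}(H_0+V_k)e^{-X_k}-(H_0+V_{k+1})$ equals

$$(e^{\operatorname{ad}X_k}-1)V_k-\int_0^1(e^{t\operatorname{ad}X_k}-1)(V_k-V_{k+1})\,dt.$$

Its trace norm is at most $3\|X_k\|_2\|V_k\|_2\le3Mw_k/\delta_k$. This estimate does not require $X_k$ to be small.

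After $K$ such steps we have a unitary $\Omega$ with

$$\Omega(H_0+V)\Omega^\dagger=H_0+V_K+T.$$

We also have $\|\Omega-1\|\le\sum_{k<K}\|X_k\|_2$. Using (A4) and summing the geometric series gives

$$\int_0^1\|T\|_1\,ds\le C\,d\,\varepsilon^2\delta_K^{-\kappa},\qquad\int_0^1\|\Omega-1\|^2ds\le C\,d\,\varepsilon^2\delta_K^{-1-\kappa}. \tag{A5}$$

### 4. Typical initial states

Choose $K$ with $\varepsilon^2/M<\delta_K\le\varepsilon^2$. Let $E_a$ and $E_a^0$ be the ordered eigenvalues of $H$ and $H_0$, and put $e_a=E_a-E_a^0$. Since $\|V_K\|_1\le\sqrt{2dw_K}$, Lidskii's inequality with (A4) and (A5) gives

$$\int_0^1\sum_a|e_a|\,ds\le C\,d\,\varepsilon^{2-2\kappa}. \tag{A6}$$

For almost every $s$, $E_a'=p_a:=\langle a|P|a\rangle\in[0,1]$. If $P_E$ is the compression of $P$ to the eigenspace of energy $E$, then

$$d\cdot f=\sum_E\operatorname{tr}(P_E-P_E^2)\le\sum_ap_a(1-p_a).$$

It remains to show that most slopes $p_a$ are close to 0 or 1.

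Let $\chi_a(s)=1$ if $E_a^0$ belongs to $H_+$, and $\chi_a(s)=0$ otherwise. By (A1), $\sum_a|(E_a^0)'-\chi_a|\le6d\zeta$ almost everywhere.

Every ordered level of $H_+$ has slope at least $1-\zeta$, and every ordered level of $H_-$ has slope at most $\zeta$. Each such pair therefore crosses at most once, and a crossing changes at most two of the $\chi_a$. Summed over $a$, the number of intervals on which $\chi_a$ is constant is at most $D+2dD\le3dD$.

On such an interval $I$, the function $p_a-\chi_a$ has a fixed sign. For $s_1<s_2$ in $I$ this implies

$$\int_{s_1}^{s_2}|p_a-\chi_a|\le|e_a(s_1)|+|e_a(s_2)|+\int_I|(E_a^0)'-\chi_a|.$$

Average $s_1$ and $s_2$ over the first and last segments of length $\ell$ in $I$. This gives

$$\int_I|p_a-\chi_a|\le2\ell+\frac1\ell\int_I|e_a|+\int_I|(E_a^0)'-\chi_a|,$$

which holds trivially when $|I|\le2\ell$.

Sum over all the intervals, and use $p_a(1-p_a)\le|p_a-\chi_a|$ and (A6):

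$$\int_0^1f\,ds\le6D\ell+C\varepsilon^{2-2\kappa}/\ell+6\zeta.$$

The choice $\ell=\varepsilon^{1-\kappa}/\sqrt D$ proves the first bound.

### 5. All initial states

We may assume $\sqrt D\,\varepsilon\le1$, since otherwise the second bound is trivial. Choose $K$ so that $\delta=\delta_K$ satisfies $\varepsilon/(M\sqrt D)<\delta\le\varepsilon/\sqrt D$.

By the slope bounds, the spectra of $H_+$ and $H_-$ come within $\delta$ of each other only on a set of $s$ of measure at most $4dD\delta$. Outside this set, $V_K=0$.

If in addition $\|T\|\le\delta/4$, apply Lemma 1 to $H_0+\theta T$. It gives a projector that commutes with $H_0+T$ and lies within $C\|T\|/\delta$ of $R(0)$. Undoing $\Omega$ and $U$ gives a projector that commutes with $H$ and lies within $\eta+2\|\Omega-1\|+C\|T\|/\delta$ of $P$. As in (10),

$$F\le C\big(\eta^2+\|\Omega-1\|^2+\|T\|/\delta\big).$$

This also holds when $\|T\|>\delta/4$, because $F\le1$. Integrating and using (A5),

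$$\int_0^1F\,ds\le C\big(\eta^2+dD\delta+d\,\varepsilon^2\delta^{-1-\kappa}\big)\le C\eta^2+C\,d\sqrt D\,\varepsilon^{1-2\kappa}.\qquad∎$$

## Appendix B: Proof of Theorem 2

Encoding a reversible computation as hopping along a path goes back to Feynman [16]. Counters in nearest-neighbour chains appear in Refs. [17,18]. We attach such a counter to an energy ramp.

### 1. The Hamiltonian

Fix integers $\Lambda\ge1$ and $q\ge2$, and put $\gamma=1/(\Lambda+20)$. Each site of A carries a conserved label $a_i\in\{0,\dots,\Lambda\}$, a digit $x\in\{0,\dots,q-1\}$, and either no marker or one of the markers $\triangleright,\triangleleft$. The site dimension is $3q(\Lambda+1)$.

Define the following moves, where each pair of brackets denotes one site.

| | Move | Where it applies |
|---|---|---|
| 0 | $\uparrow(0)\to\ \downarrow(\triangleright0)$ | the spin of B and site 1 |
| 1 | $(\triangleright0)(0)\to(1)(\triangleright0)$ | left label positive |
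| 2 | $(\triangleright x)(0)\to(x)(\triangleright0)$ | left label zero |
| 3 | $(x)(\triangleleft\,q{-}1)\to(\triangleleft x)(0)$ | left label zero |
| 4 | $(\triangleleft x)\to(\triangleright\,x{+}1)$ | any site, $x<q-1$ |
| 5 | $(\triangleright x)\to(\triangleleft x)$ | the last site |

Each move at each position is a partial isometry $\mathcal T$, and we include $\gamma(\mathcal T+\mathcal T^\dagger)$ in $H$. We also give site $i$ the energy $\gamma a_i$ when its digit is 1.

Each bond has norm at most $6\gamma\le1$. Each site adds at most $\Lambda\gamma+20\gamma=1$ to the bandwidth. So (3) holds with $\Delta=y=1$.

### 2. The sector

Given $h$, choose a positive multiple $E_*$ of $\gamma$ with $|h-E_*|\le\gamma$. Put $n=\lceil E_*/(\Lambda\gamma)\rceil$, which is $o(L_A)$. Give the first $n$ sites positive labels with $\gamma\sum_ia_i=E_*$, and give all other sites the label zero. Start with the spin up, all digits zero, and no marker.

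The initial configuration admits only move 0, and no inverse move. A configuration with the spin down and one marker admits at most one forward move. It also admits at most one inverse move:

- $\triangleright0$ can come only from move 0, 1 or 2, as determined by its position and the label to its left.
- $\triangleright x$ with $x\ne0$ can come only from move 4.
- $\triangleleft$ can come only from move 5 at the last site, and only from move 3 elsewhere.

The reachable configurations therefore form a path $|0\rangle,\dots,|D-1\rangle$. They span a sector with $d=1$.

Along this path the marker first crosses the $n$ ramp sites and sets their digits to 1. Moves 2–5 then count in base $q$ on the remaining sites until they overflow. Hence $D\ge q^{L_A-n}$.

Up to a constant, $H$ is tridiagonal in this sector. Its hopping is $\gamma$, and its diagonal entries are

$$v_0=h,\qquad0=v_1\le v_2\le\dots\le v_{n+1}=E_*,\qquad v_k=E_*\quad(k>n).$$

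The spectrum is simple, so $1-f=\sum_\phi\phi_0^4$, where $\phi$ runs over the real normalized eigenvectors.

### 3. Decay of the spin

The vector $\xi=|0\rangle+(\gamma/h)|1\rangle$ satisfies $(H-h)\xi=(\gamma^2/h)(|0\rangle+|2\rangle)$. The projection of $|0\rangle$ onto energies with $|E-h|>\gamma/2$ therefore has norm at most

$$\gamma/h+2\sqrt2\,\gamma/h\le1/h.$$

These eigenvectors contribute at most $h^{-2}$ to $1-f$.

Now take an eigenvector with $|E-h|\le\gamma/2$. Put $\phi_{-1}=0$ and $z_k=(\phi_k,\phi_{k-1})$. The eigenvalue equation reads

$$\phi_{k+1}=x_k\phi_k-\phi_{k-1},\qquad x_k=(E-v_k)/\gamma.$$

Each inverse transfer matrix has norm at most $1+|x_k|\le2h/\gamma$. Hence $|z_{n+1}|\ge|\phi_0|(2h/\gamma)^{-n-1}$.

For $k>n$, $x_k=x$ is constant and $|x|\le3/2$. The form $\phi_k^2+\phi_{k-1}^2-x\phi_k\phi_{k-1}$ is then conserved, and it lies between $|z_k|^2/4$ and $7|z_k|^2/4$. Thus $|z_k|^2\ge|z_{n+1}|^2/7$ for $n<k<D$. Since $\sum_k|z_k|^2\le2$,

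$$\phi_0^2\le\frac{14\,(2h/\gamma)^{2n+2}}{D-n-1}. \tag{B1}$$

For $h\le(1-\kappa)h_*$, the logarithm of the numerator is at most

$$(1+o(1))(1-\kappa)(1+20/\Lambda)\,L_A\ln[3q(\Lambda+1)].$$

The logarithm of the denominator is at least $(1-o(1))L_A\ln q$.

Choose $\Lambda$ so that $(1-\kappa)(1+20/\Lambda)<1-\kappa/2$. Then choose $q$ so that $(1-\kappa/2)\ln[3q(\Lambda+1)]<\ln q$. With these choices (B1) is exponentially small in $L_A$.

Because $\sum_\phi\phi_0^2=1$, these eigenvectors contribute $o(1)$ to $1-f$. Hence $1-f\le h^{-2}+o(1)$. The same sector works for every $h$ within $\gamma$ of $E_*$. ∎
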